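# CONFORMAL ENERGY AND GLOBAL EXISTENCE FOR QUASILINEAR WAVE EQUATIONS OUTSIDE OF STAR-SHAPED DOMAINS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

This paper gives a short proof of the theorem of Keel, Smith and Sogge [8] on global existence and decay for null-form wave equations outside an obstacle in $\mathbb R^3$. The obstacle is $\mathcal K=\{r\omega: r\le\varphi(\omega)\}$, with $\varphi$ smooth and positive on $S^2$, and $\mathcal O$ denotes the closure of its complement. With $\Box=\partial_t^2-\Delta$ and $u=(u^1,\dots,u^N)$, the problem is

$$\begin{cases}\Box u=F(u,du,d^2u)\quad\text{in }\mathbb R_+\times\mathcal O,\\ u|_{\partial\mathcal K}=0,\\ u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g.\end{cases}\tag{1.1}$$

The hypotheses on $F$ are those of [8]. It is smooth, and has the diagonal form

$$F^I=G^I(u,du)+\sum_{0\le j,k\le3}\gamma^{I,jk}(u,du)\,\partial_j\partial_ku^I,\qquad \partial_0=\partial_t.$$

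Moreover $F=Q+R$, where $R$ vanishes to third order at the origin and

$$Q^I=\sum s^{I,jk}_{JK}\,\partial_ju^J\partial_ku^K+\sum k^{I,ijk}_J\,\partial_iu^J\,\partial_j\partial_ku^I.$$

The constants satisfy the null condition: for all $I,J,K$,

$$\sum_{j,k}s^{I,jk}_{JK}\xi_j\xi_k=\sum_{i,j,k}k^{I,ijk}_J\xi_i\xi_j\xi_k=0\quad\text{when }\xi_0^2=\xi_1^2+\xi_2^2+\xi_3^2.$$

For small data the equation determines each $f_j=\partial_t^ju(0,\cdot)$ from $f$ and $g$. The compatibility conditions of infinite order say that every $f_j$ vanishes on $\partial\mathcal K$. The size of the data is measured by

$$\|f\|^2_{H^{m,j}}=\sum_{|\alpha|\le m}\int_{\mathcal O}(1+|x|^2)^{|\alpha|+j}|\partial_x^\alpha f|^2\,dx.$$

**Theorem 1.1.** *Given $\mathcal K$ and $F$ as above, there is an $\varepsilon_0>0$ with the following property. If $f,g\in C^\infty(\mathcal O)$ satisfy the compatibility conditions of infinite order and*

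$$\|f\|_{H^{9,8}}+\|g\|_{H^{8,9}}<\varepsilon_0,\tag{1.2}$$

*then (1.1) has a unique solution $u\in C^\infty(\mathbb R_+\times\mathcal O)$, and*

$$|u(t,x)|\le C\varepsilon_0\,\frac{\log(e+|t-r|)}{(1+t+r)(1+|t-r|)},\qquad r=|x|.\tag{1.3}$$

In particular $|u|\le C_\sigma(1+t)^{-1}(1+|t-r|)^{-1+\sigma}$ for every $\sigma>0$. Thus Theorem 1.1 contains the main theorem of [8], with a slightly better rate.

The proof in [8] follows Christodoulou [2] in compactifying Minkowski space, and must then deal with an obstacle that shrinks to a point. Later proofs adapt Klainerman's vector field method [10]. Many of them allow several speeds or more general obstacles, which we do not; see Metcalfe and Sogge [14] and Metcalfe, Nakamura and Sogge [13]. The simplest ones known to us are the following.

- Metcalfe and Sogge [16], and Lindblad, Nakamura and Sogge [12], commute with the scaling field and use Klainerman–Sideris estimates. Their nonlinearities do not depend on $u$ itself.
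- Katayama and Kubo [7] avoid scaling and allow cubic terms in $u$. They use a family of weighted $L^\infty$ estimates for the solution, its gradient and its tangential derivative. Their data are compactly supported, their bootstrap involves at least thirty derivatives, and their bound for $u$ is $O(1/t)$ on compact sets.
- Facci and Metcalfe [4] work in Minkowski space, by a method that adapts to star-shaped obstacles. They prove two $r^p$-weighted estimates for the perturbed operator, tracking the null structure through both. They treat quadratic nonlinearities and many derivatives, and do not prove decay in time.

None of these four papers gives the full statement of [8]. In the present argument the only estimate for a perturbed operator is the standard unweighted one. The null condition enters once, in a pointwise inequality, and the bootstrap involves a single quantity.

Here is an outline. We commute only with translations and rotations, denoted by $Z$. Let $W[v]^2$ be the conformal energy density, let $W_m=\sum_{|\alpha|\le m}W[Z^\alpha u]$, and put $\tau_\pm=(1+(t\pm r)^2)^{1/2}$. One explicit multiplier, all of whose terms have the right sign, shows that if $v$ vanishes on $\partial\mathcal K$ then

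$$\|W[v]\|_{L^\infty_tL^2_x}+\|(1+t)v'\|_{L^2_{t,x}(r\le3)}\lesssim\|W[v](0)\|_2+\|r\tau_-\Box v\|_{L^2_{t,x}}.\tag{1.4}$$

Near the obstacle the two space-time norms carry the same weight, so $Z^\alpha u$ can be cut off there at no cost. The weight $r\tau_-$ also matches the nonlinearity, since both the null forms and the cubic terms obey

$$r\tau_-|Z^{\le m}F|\lesssim\|W_5\|_2\;\tau_+^{-1}W_{m+1},\qquad m\le5.\tag{1.5}$$

For $m=5$ this loses a derivative. We recover it by interpolating between $W_5$ and the ordinary energy of $Z^{\le8}u$, which grows slowly. This gains nearly $t^{-2/3}$, which is square integrable, and global existence follows. For $m=2$, (1.5) gives $|Z^{\le2}F|\lesssim r^{-2}\tau_+^{-1}\tau_-^{-1}$, and (1.3) is then a linear matter.

The multiplier for (1.4) combines the conformal and radial multipliers of Morawetz [18], [19] with the ghost weight of Alinhac [1]. As in Dafermos and Rodnianski [3], it acts on $rv$. Related combinations of weights appear in [17]. Conformal estimates coupled to time-weighted local energy were proved on curved backgrounds by Oliver [20] and Oliver and Sterbenz [21]. Our treatment of commutators at the boundary comes from [9] and [15]. Conformal energy, and a top-order energy that is allowed to grow, were already used in [10]. Section 6 uses John's positivity argument [6] and the cutoff method of Shibata and Tsutsumi [22], much as in [7]. What we add is the particular multiplier, and the observation that (1.4), (1.5) and interpolation suffice for the whole theorem.

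Beyond textbook Sobolev, elliptic and energy inequalities and Kirchhoff's formula, we quote two classical linear theorems. One is solvability of the mixed problem [5]. The other is local energy decay [11], which is needed only for (1.3). No result of [8] is used. The standard local theory is included in Section 8 for completeness.

## 2. Vector fields and Sobolev estimates.

A dilation of space-time preserves the hypotheses and changes the norms by constants, so we assume that $\varphi<1/2$. Note that $r$ is bounded below on $\mathcal O$. Implicit constants depend only on $\mathcal K$ and $F$.

Set $\mathcal O_a=\mathcal O\cap\{r\le a\}$. Fix a smooth $\chi(r)$ which is $0$ for $r\le1$ and $1$ for $r\ge2$. We write $\|\cdot\|_2$ for the norm of $L^2(\mathcal O)$ at a fixed time, and $L^2_T(\mathcal O_a)$ for $L^2([0,T]\times\mathcal O_a)$. When $a=\infty$ the latter is written $L^2_T$. In Sections 2–5, all functions are smooth on $[0,T]\times\mathcal O$ and vanish for large $r$.

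Since $\tau_+\le\tau_-+2r$, we have

$$\tau_+\lesssim r\tau_-\quad\text{on }\mathcal O.\tag{2.1}$$

On $\mathcal O_3$ we have $r\approx1$ and $\tau_\pm\approx1+t$.

Let $v'=\partial v$ be the space-time gradient, and put

$$L=\partial_t+\partial_r,\qquad \underline L=\partial_t-\partial_r,\qquad \nabla_\perp=r^{-1}\nabla_\omega.$$

The family $Z$ consists of $\partial_0,\dots,\partial_3$ and the three rotations $x_i\partial_j-x_j\partial_i$. These commute with $\Box$. We let $Z^\alpha$ denote a product of $|\alpha|$ of them in any order, and write $|Z^{\le m}v|=\sum_{|\alpha|\le m}|Z^\alpha v|$. The notation $\partial^{\le m}$ is analogous.

The family $\Gamma$ consists of $Z$, the field $t\partial_t+r\partial_r$, and the three fields $t\partial_j+x_j\partial_t$. It serves only to express the conformal energy, through the identity

$$2|\Gamma v|^2=\tau_+^2|Lv|^2+\tau_-^2|\underline Lv|^2+(\tau_+^2+\tau_-^2)|\nabla_\perp v|^2.\tag{2.2}$$

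The commutators $[Z,\partial]$ and $[Z,\Gamma]$ are constant linear combinations of the $\partial$ and of the $\Gamma$, respectively. Define

$$W[v]=|\Gamma v|+\tau_+|v|/r,$$

so that

$$|v|+\tau_-\big(|v'|+|v|/r\big)\lesssim W[v]\lesssim\tau_+\big(|v'|+|v|/r\big).\tag{2.3}$$

Integration along rays gives the Hardy and Poincaré inequalities

$$\|v/r\|_2\le2\|\partial_rv\|_2,\qquad \|v\|_{L^2(\mathcal O_3)}\lesssim\|\partial_rv\|_{L^2(\mathcal O_3)}.\tag{2.4}$$

The second requires $v|_{\partial\mathcal K}=0$. The first does not, because $\int_\varphi^\infty v^2dr\le-2\int_\varphi^\infty rv\,\partial_rv\,dr$.

For a given $u$, put

$$W_m=\sum_{|\alpha|\le m}W[Z^\alpha u],\qquad D_m=\sum_{|\alpha|\le m}|(Z^\alpha u)'|,\qquad U_m=D_m+|Z^{\le m}u|,$$

and

$$M(t)=\|W_5(t)\|_2,\qquad E(t)=\|D_8(t)\|_2.$$

By (2.3) and (2.4),

$$\|U_8/r\|_2+\|W_8/\tau_+\|_2\lesssim E.\tag{2.5}$$

**Lemma 2.1.** *We have the pointwise bounds*

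$$W_3\lesssim\frac Mr,\qquad rD_4+U_4\lesssim E,\qquad U_3^2\lesssim\frac{M^2}{r\tau_+\tau_-}\lesssim\frac{M^2}{\tau_+^2},\tag{2.6}$$

*and the interpolation inequality*

$$\|W_6/\tau_+\|^2_{L^2_T}\lesssim\int_0^T(1+t)^{-4/3}(M+E)^2\,dt.\tag{2.7}$$

**Proof.** Let $\Sigma_n=\mathcal O\cap\{n\le r\le n+1\}$. For $n\ge1$, regard $\Sigma_n$ as the product $[n,n+1]\times S^2$, with measure $dr\,d\omega=r^{-2}dx$. The spatial fields in $Z$ define Sobolev norms equivalent to those of the product, uniformly in $n$. The set $\Sigma_0$ is a fixed smooth domain. The usual embedding and interpolation inequalities therefore give

$$\sup_{\Sigma_n}r|v|\lesssim\|Z^{\le2}v\|_{L^2(\Sigma_n)}\tag{2.8}$$

and, for a unit time interval $J$ and $\lambda\ge1$,

$$\|Zv\|_{L^2(J\times\Sigma_n)}\lesssim\lambda\|v\|_{L^2(J\times\Sigma_n)}+\lambda^{-2}\|Z^{\le3}v\|_{L^2(J\times\Sigma_n)}.\tag{2.9}$$

On $J\times\Sigma_n$, each of $r$ and $\tau_+$ is comparable to a constant.

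Applying (2.8) to $\Gamma Z^\alpha u$, $\partial Z^\alpha u$ and $Z^\alpha u$ yields the first two bounds in (2.6). The first of these implies $D_3\lesssim M/(r\tau_-)$ and $|Z^{\le3}u|\lesssim M/\tau_+$. In view of (2.1), the third bound remains to be proved only for $Z^{\le3}u$ in $r\ge2$.

Let $\kappa=r/(\tau_+\tau_-)$. For $|\alpha|\le5$, (2.3) gives

$$\big|\partial_r|r\chi Z^\alpha u|^2\big|\lesssim\kappa\,r^2W_5^2.$$

Integrate this over $S^2$, and over $[0,r]$ if $r\le t$ or $[r,\infty)$ if $r>t$. In both cases $\kappa$ is bounded on the interval by a multiple of its value at $r$. Hence

$$r^2\int_{S^2}|Z^{\le5}u|^2d\omega\lesssim\kappa M^2,$$

and the embedding $H^2(S^2)\subset L^\infty$ finishes the proof of (2.6).

If $T\le1$, then (2.7) follows from (2.5). Otherwise cover $[0,T]$ by unit subintervals with bounded overlap. Apply (2.9) to $\Gamma Z^\alpha u$ and $Z^\alpha u$, $|\alpha|\le5$, with $\lambda\approx\tau_+^{1/3}$. Summing squares gives

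$$\|\tau_+^{-1}W_6\|_{L^2_T}\lesssim\|\tau_+^{-2/3}W_5\|_{L^2_T}+\|\tau_+^{-5/3}W_8\|_{L^2_T},$$

and we conclude by (2.5). $\square$

Near the obstacle, spatial derivatives will be traded for time derivatives.

**Lemma 2.2.** *If $v|_{\partial\mathcal K}=0$ and $1\le k\le8$, then*

$$\|\partial^{\le k+1}v\|_{L^2(\mathcal O_2)}\lesssim\sum_{j\le k}\|\partial_t^jv'\|_{L^2(\mathcal O_3)}+\|\partial^{\le k-1}\Box v\|_{L^2(\mathcal O_3)}.$$

**Proof.** For $z|_{\partial\mathcal K}=0$ and $2\le a<b\le3$, elliptic regularity gives

$$\|z\|_{H^{m+2}(\mathcal O_a)}\le C\big(\|\Delta z\|_{H^m(\mathcal O_b)}+\|z\|_{H^1(\mathcal O_b)}\big).$$

Take $z=\partial_t^jv$, for which $\Delta z=\partial_t^{j+2}v-\partial_t^j\Box v$. Induct on the number of spatial derivatives, starting from (2.4). $\square$

## 3. First order estimates.

Both estimates of this section come from one identity. Let $v$ be scalar and vanish on $\partial\mathcal K$. Put $\psi=rv$, so that

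$$r\Box v=L\underline L\psi-r^{-2}\Delta_\omega\psi.$$

Let $X=AL+B\underline L$, where $A$ and $B$ are $C^1$ functions of $(t,r)$. The product rule gives

$$\begin{aligned}2r\Box v\,X\psi={}&\underline L\big(A|L\psi|^2+B|\nabla_\perp\psi|^2\big)+L\big(B|\underline L\psi|^2+A|\nabla_\perp\psi|^2\big)\\&-2r^{-2}\operatorname{div}_\omega(X\psi\,\nabla_\omega\psi)+p,\end{aligned}$$

where

$$p=-(\underline LA)|L\psi|^2-(LB)|\underline L\psi|^2+c\,|\nabla_\perp\psi|^2,\qquad c=\frac{2(A-B)}r-LA-\underline LB.$$

We integrate over $r\ge\varphi(\omega)$ with respect to $dr\,d\omega$. On the boundary, $\partial_t\psi=0$ and $\nabla_\omega\psi=-\partial_r\psi\,\nabla_\omega\varphi$. The radial derivatives therefore contribute $(A-B)(|\partial_r\psi|^2-|\nabla_\perp\psi|^2)$ there, and the angular divergence contributes $2(A-B)|\nabla_\perp\psi|^2$. Thus

$$\frac d{dt}\int e\,dr\,d\omega+\int p\,dr\,d\omega+\int_{r=\varphi}(A-B)|\psi'|^2d\omega=2\int r\Box v\,X\psi\,dr\,d\omega,\tag{3.1}$$

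with

$$e=A|L\psi|^2+B|\underline L\psi|^2+(A+B)|\nabla_\perp\psi|^2.$$

In both applications we use

$$\theta=\frac r{1+r},\qquad \lambda=\frac{4\theta}r-2\theta_r.$$

These satisfy $\theta_r=(1+r)^{-2}$ and $2/(1+r)\le\lambda\le4/r$.

**Theorem 3.1.** *If $v|_{\partial\mathcal K}=0$, then*

$$\sup_{t\le T}\|W[v](t)\|_2+\|(1+t)v'\|_{L^2_T(\mathcal O_3)}\lesssim\|W[v](0)\|_2+\|r\tau_-\Box v\|_{L^2_T}.$$

**Proof.** Let $\mu=5-2\arctan(t-r)$, and choose

$$A=\tau_+^2(\mu+\theta),\qquad B=\tau_-^2(\mu-\theta)+2(r-t)_+^2,$$

where $a_+=\max(a,0)$. Then $A\approx\tau_+^2$ and $B\approx\tau_-^2$. We examine the four terms of (3.1).

*The energy.* By (2.2), $e\approx|\Gamma\psi|^2$. Extend $\psi$ by zero, and take norms in $L^2(dr)$ on a ray. Integration by parts gives $\|\psi\|\le2\|(r-t)\partial_r\psi\|$. The one-dimensional Hardy inequality gives

$$\|\psi/r\|\le2\|\partial_r\psi\|,\qquad\|(r-t)\psi/r\|\le2\|(r-t)\partial_r\psi\|+2\|\psi\|.$$

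Since $\tau_+\le1+|r-t|+2r$, it follows that $\|\tau_+\psi/r\|\lesssim\|\tau_-\partial_r\psi\|$. As $|\Gamma r|\lesssim\tau_+$, we obtain

$$\int e\,dr\,d\omega\approx\|W[v]\|_2^2.$$

*The interior term.* We have $L\mu=0$ and $\underline L\mu=-4\tau_-^{-2}$, so

$$-\underline LA=\tau_+^2(4\tau_-^{-2}+\theta_r),\qquad -LB=\tau_-^2\theta_r.\tag{3.2}$$

To compute $c$, put $s=1+t^2-r^2$ and observe that

$$\Big(\frac2r-L\Big)\tau_+^2=\Big(\frac2r+\underline L\Big)\tau_-^2=\frac{2s}r,\qquad\Big(\frac2r+\underline L\Big)(r-t)_+^2=-\frac2r(r^2-t^2)_+.$$

Using also $\tau_+^2+\tau_-^2=2s+4r^2$, we find

$$\begin{aligned}c&=\frac{4\theta}rs-(\tau_+^2+\tau_-^2)\theta_r+4+\frac4r(r^2-t^2)_+\\&=\lambda s+4(1-\theta^2)+\frac4r(r^2-t^2)_+\\&\ge\lambda\big(1+(t^2-r^2)_+\big).\end{aligned}$$

Hence all three terms of $p$ are nonnegative, and $p\gtrsim(1+t)^2|\psi'|^2$ on $\mathcal O_3$. By (2.4),

$$\int p\,dr\,d\omega\gtrsim(1+t)^2\|v'\|^2_{L^2(\mathcal O_3)}.$$

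*The boundary term.* For $r\le1/2$ we have $A-B\ge2\theta-2r^2\ge0$.

*The source.* Since $\tau_+\lesssim\max(\tau_-,r)$, (3.2) gives

$$\frac{A^2}{|\underline LA|}+\frac{B^2}{|LB|}\lesssim\tau_+^2\min(\tau_-,r)^2+r^2\tau_-^2\lesssim r^2\tau_-^2.$$

Consequently

$$2|r\Box v\,X\psi|\le\tfrac12p+Cr^2|r\tau_-\Box v|^2.$$

Integrating (3.1) in time proves the theorem. $\square$

The second estimate is a form of the local energy inequality of Rodnianski [23] and Metcalfe and Sogge [15].

**Proposition 3.2.** *Let $P=\Box-\sum h^{jk}\partial_j\partial_k$, where $|h|+|h'|\le\delta/(1+t)$ and $\delta$ is small. If $v|_{\partial\mathcal K}=0$, then*

$$\|v'(T)\|_2^2+\|v'\|^2_{L^2_T(\mathcal O_3)}\lesssim\|v'(0)\|_2^2+\delta\int_0^T\frac{\|v'\|_2^2}{1+t}\,dt+\int_0^T\!\!\int_{\mathcal O}\Big(|v'|+\frac{|v|}r\Big)|Pv|\,dx\,dt.$$

**Proof.** Take $A=2+\theta$ and $B=2-\theta$. Then $e\approx|\psi'|^2$, so $\int e\,dr\,d\omega\approx\|v'\|_2^2$. Also $A-B\gtrsim1$, and

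$$p=\theta_r\big(|L\psi|^2+|\underline L\psi|^2\big)+\lambda|\nabla_\perp\psi|^2\ge2\theta_r|\psi'|^2.$$

We may take $h$ symmetric. Summing over repeated indices, we have

$$r\Box v=rPv+h^{jk}\partial_j\partial_k\psi+O\big(|h|(|v'|+|v|/r)\big).$$

In (3.1), the first and last of these terms are bounded as required, by (2.4). For the middle one, note that the Cartesian components $X^j$ and their derivatives are bounded. Hence

$$2r^{-2}h^{jk}\partial_j\partial_k\psi\,X\psi=\partial_jY^j+O\big((|h|+|h'|)r^{-2}|\psi'|^2\big),$$

where

$$Y^j=r^{-2}\big(2h^{jk}\partial_k\psi\,X\psi-X^jh^{ik}\partial_i\psi\,\partial_k\psi\big)=O\big(\delta r^{-2}|\psi'|^2\big).$$

Integrate with respect to $dx\,dt$. For small $\delta$, the flux of $Y$ through $t=0$ and $t=T$ is absorbed by the energy, and its flux through $\partial\mathcal K$ is absorbed by the boundary term of (3.1). The remainder gives the second term on the right of the asserted inequality. $\square$

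## 4. Estimates for the nonlinear terms.

Now let $u$ solve (1.1), and regard $F$ as a function of $(t,x)$. Let $P$ be the operator which acts on the $I$-th component by

$$P^I=\Box-\sum\gamma^{I,jk}(u,du)\,\partial_j\partial_k.$$

**Lemma 4.1.** *Suppose that $M\le1$. Then*

$$r\tau_+\tau_-|Z^{\le m}F|\lesssim M\,W_{m+1},\qquad m\le5,\tag{4.1}$$

*and*

$$\sum_{|\alpha|\le8}\|PZ^\alpha u\|_2+\|Z^{\le7}F\|_2\lesssim\frac{ME}{1+t},\qquad|\gamma|+|\gamma'|\lesssim\frac M{1+t}.\tag{4.2}$$

**Proof.** Call $q(v,w)=\sum q^{jk}\partial_jv\,\partial_kw$ a null form if its coefficients are constant and $\sum q^{jk}\xi_j\xi_k$ vanishes on the light cone. We recall why $Q$ is a sum of terms $q(u^J,u^K)$ and $q(u^J,\partial_lu^I)$, as in [2], [10].

Consider a quasilinear term $\sum k^{ijl}\partial_iv\,\partial_j\partial_lw$. Modulo the null forms $\partial_iv\,\partial_j(\partial_lw)-\partial_jv\,\partial_i(\partial_lw)$, it depends only on the cubic $\sum k^{ijl}\xi_i\xi_j\xi_l$. That cubic vanishes on the cone, so it is $\xi_0^2-\xi_1^2-\xi_2^2-\xi_3^2$ times a linear form. It is therefore also the cubic of a combination of the terms $\partial_tv\,\partial_t\partial_lw-\nabla v\cdot\nabla\partial_lw$, which proves the claim.

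Write $v'=(-1,\omega)\partial_rv+(Lv,\nabla_\perp v)$. Since $(-1,\omega)$ lies on the cone, (2.2) gives

$$|q(v,w)|\lesssim\big(|Lv|+|\nabla_\perp v|\big)|w'|+|v'|\big(|Lw|+|\nabla_\perp w|\big)\lesssim\frac{|\Gamma v|\,|\Gamma w|}{\tau_+\tau_-}.$$

Rotations preserve the cone, so $Zq(v,w)-q(Zv,w)-q(v,Zw)$ is again a null form. Thus for $|\alpha|\le m$, $Z^\alpha Q$ is a sum of null forms in $Z^\beta u$ and $Z^\nu u$ with $|\beta|+|\nu|\le m+1\le6$. It follows that

$$|Z^{\le m}Q|\lesssim\frac{W_3W_{m+1}}{\tau_+\tau_-}.$$

By Taylor's formula, $R$ is a sum of terms $a(u,du)\,y_1y_2y_3$ with $a$ smooth. Here $y_1,y_2$ are components of $(u,du)$, and $y_3$ is a component of $(u,du,d^2u)$. So $Z^\alpha R$ is bounded by a sum of products $U_{a_1}\cdots U_{a_n}$ with $n\ge3$ and $\sum a_i\le|\alpha|+1$. For $|\alpha|\le5$, at most one $a_i$ exceeds $3$. Since $U_3\lesssim1$,

$$|Z^{\le m}R|\lesssim U_3^2\,W_{m+1}.$$

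Now (4.1) follows from (2.6).

The bound for $\gamma$ holds because $|\gamma|+|\gamma'|\lesssim U_1$. For the rest of (4.2), note that in

$$PZ^\alpha u=Z^\alpha F-\gamma\,\partial^2Z^\alpha u$$

the derivatives of order $|\alpha|+2$ cancel. The functions to be estimated are therefore bounded by sums of products $D_{a_1}D_{a_2}$ and $U_{a_1}\cdots U_{a_n}$, $n\ge3$, where

$$8\ge a_1\ge a_2\ge\cdots,\qquad\sum a_i\le9.$$

If $a_2\le3$, then by (2.6) such a product is bounded by a multiple of

$$D_3D_8+U_3^2U_8\lesssim M\tau_+^{-1}(D_8+U_8/r).$$

Otherwise $a_2=4$, $a_1\le5$, and any other indices are at most $1$. By (2.6), (2.3) and (2.1), the product is then bounded by a multiple of

$$D_4D_5+U_1U_4U_5\lesssim E\,\tau_+^{-1}W_5.$$

Taking $L^2$ norms and using (2.5) proves (4.2). $\square$

## 5. Higher order estimates.

**Theorem 5.1.** *Let $u$ be a smooth solution of (1.1) on $[0,T]\times\mathcal O$ which vanishes for large $r$, and suppose that*

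$$\|(1+r)^8\partial^{\le9}u(0)\|_2\le\varepsilon.\tag{5.1}$$

*If $\varepsilon>0$ is sufficiently small, independently of $T$ and of the support, then*

$$M(t)\lesssim\varepsilon,\qquad E(t)\lesssim\varepsilon(1+t)^{1/12},\qquad0\le t\le T.$$

**Proof.** By (5.1), $M(0)+E(0)\lesssim\varepsilon$. Assume for the moment that $M\le\delta$ on $[0,T]$, where $\varepsilon\le\delta$ and $\delta$ is small. We use each estimate of Section 3 first for $\partial_t^ju$ and then for $\chi Z^\alpha u$. All of these functions vanish on $\partial\mathcal K$.

*The ordinary energy.* Put

$$\mathcal R(t)=\varepsilon^2+\delta\int_0^t\frac{E(s)^2}{1+s}\,ds.$$

Proposition 3.2 and (4.2) give

$$\sum_{j\le8}\Big(\|\partial_t^ju'(t)\|_2^2+\int_0^t\|\partial_t^ju'\|^2_{L^2(\mathcal O_3)}ds\Big)\lesssim\mathcal R(t).$$

By Lemma 2.2 with $k=8$, and (4.2) again,

$$\|\partial^{\le9}u(t)\|^2_{L^2(\mathcal O_2)}+\int_0^t\|\partial^{\le9}u\|^2_{L^2(\mathcal O_2)}ds\lesssim\mathcal R(t)+\delta^2E(t)^2.\tag{5.2}$$

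Next apply Proposition 3.2 to $v=\chi Z^\alpha u$, $|\alpha|\le8$. Here

$$Pv=\chi PZ^\alpha u+[P,\chi]Z^\alpha u.$$

The first term is handled by (4.2) and (2.5). The commutator is supported in $\mathcal O_2$, where both it and $|v'|+|v|/r$ are $O(|\partial^{\le9}u|)$. Its contribution is thus controlled by (5.2), as is the energy of $(1-\chi)Z^\alpha u$. Hence

$$E(t)^2\lesssim\mathcal R(t)+\delta^2E(t)^2.$$

For small $\delta$, Gronwall's inequality yields

$$E(t)\lesssim\varepsilon(1+t)^{C\delta}\le\varepsilon(1+t)^{1/12}.\tag{5.3}$$

*The conformal energy.* The function $(1+t)^{-4/3+1/6}$ is integrable. So (4.1), (2.7) and (5.3) give

$$\|r\tau_-Z^{\le5}F\|_{L^2_T}\lesssim\delta\,\|W_6/\tau_+\|_{L^2_T}\lesssim\delta^2.\tag{5.4}$$

The case $m=4$ of (4.1) also gives $(1+t)\|\partial^{\le4}F\|_{L^2(\mathcal O_3)}\lesssim\delta^2$ at each time. Applying Theorem 3.1 to $\partial_t^ju$, $j\le5$, and then Lemma 2.2 with $k=5$, we get

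$$\sup_{t\le T}\|(1+t)\partial^{\le6}u\|_{L^2(\mathcal O_2)}+\|(1+t)\partial^{\le6}u\|_{L^2_T(\mathcal O_2)}\lesssim\varepsilon+\delta^2.\tag{5.5}$$

For $|\alpha|\le5$, the functions $r\tau_-[\Box,\chi]Z^\alpha u$ and $W[(1-\chi)Z^\alpha u]$ are supported in $\mathcal O_2$ and are $O\big((1+t)|\partial^{\le6}u|\big)$. Theorem 3.1 for $\chi Z^\alpha u$, together with (5.4) and (5.5), therefore gives

$$\sup_{t\le T}M(t)\le C_1(\varepsilon+\delta^2).$$

We may take $C_1\ge1$ so large that also $M(0)\le C_1\varepsilon$.

Choose $\delta=4C_1\varepsilon$, with $\varepsilon$ so small that the argument above applies and $\delta^2\le\varepsilon$. On any initial time interval, $M\le\delta$ then implies $M\le\delta/2$. Since $M$ is continuous, $M\le\delta$ holds on all of $[0,T]$, and so does (5.3). $\square$

## 6. Pointwise estimates.

Set

$$\ell(s)=\frac{\log(e+s)}{(1+s)^2},\qquad\Phi=\frac{\log(e+|t-r|)}{\tau_+\tau_-}.$$

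We start with the equation without an obstacle.

**Lemma 6.1.** *If $v\in C^\infty(\mathbb R_+\times\mathbb R^3)$ satisfies*

$$|\Box v|\le(1+r)^{-2}\tau_+^{-1}\tau_-^{-1},\qquad|\partial^{\le1}v(0)|\le(1+r)^{-3},$$

*then $|v|\lesssim\Phi$.*

**Proof.** The mean of a radial function $h(|y|)$ over the sphere $|y-x|=t$ is

$$\frac1{2rt}\int_{|t-r|}^{t+r}\rho\,h(\rho)\,d\rho.$$

By Kirchhoff's formula, the data therefore contribute $O\big(r^{-1}\int_{|t-r|}^{t+r}\ell\big)$ when $t\ge1$. When $t\le1$ they contribute $O((1+r)^{-3})$.

The Duhamel term becomes an integral over those $(s,\rho)$ with $0\le s\le t$ and $|r-t+s|\le\rho\le r+t-s$. On this set $\lambda=s+\rho$ lies between $|t-r|$ and $t+r$. So that term is bounded by a multiple of

$$\frac1r\int_{|t-r|}^{t+r}\int_0^\lambda\frac{d\rho\,d\lambda}{(1+\rho)(1+\lambda)(1+|\lambda-2\rho|)}\lesssim\frac1r\int_{|t-r|}^{t+r}\ell(\lambda)\,d\lambda.$$

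The last expression is at most $2\ell(|t-r|)$, which is $O(\Phi)$ if $r\le\max(1,t/2)$. For the remaining $r$ we have $r\approx\tau_+$, and it suffices to extend the integral to infinity. $\square$

We also need the following theorem of Lax, Morawetz and Phillips [11].

*Suppose that $z$ is a finite energy solution of $\Box z=0$ outside the star-shaped obstacle $\mathcal K$, with Dirichlet conditions and with data supported in $\mathcal O_3$. Then, for some $c>0$ depending only on $\mathcal K$,*

$$\|z'(t)\|_{L^2(\mathcal O_3)}\lesssim e^{-ct}\|z'(0)\|_2.\tag{6.1}$$

**Theorem 6.2.** *If $u$ satisfies the hypotheses of Theorem 5.1 for every $T$, then $|u|\lesssim\varepsilon\Phi$.*

**Proof.** By (4.1) with $m=2$, (2.6) and Theorem 5.1,

$$|\partial^{\le2}F|\lesssim\varepsilon^2r^{-2}\tau_+^{-1}\tau_-^{-1}.$$

By (5.1) and Sobolev embedding, $|\partial^{\le3}u(0)|\lesssim\varepsilon(1+r)^{-8}$. Let $v$ solve $\Box v=\chi F$ in $\mathbb R_+\times\mathbb R^3$ with data $(\chi f,\chi g)$. The equation shows that $|\partial^{\le3}v(0)|\lesssim\varepsilon(1+r)^{-3}$. Hence Lemma 6.1 gives

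$$|\partial^{\le2}v|\lesssim\varepsilon\Phi.$$

It remains to estimate $z=u-\chi v$, which vanishes on $\partial\mathcal K$. Its data are supported in $\mathcal O_2$, and so is

$$\Box z=(1-\chi^2)F-[\Box,\chi]v.$$

Moreover $|\Box z|+|\partial_t\Box z|\lesssim\varepsilon\ell(t)$. By (6.1) and Duhamel's formula, applied to $z$ and to $\partial_tz$,

$$\|z'\|_{L^2(\mathcal O_3)}+\|\partial_tz'\|_{L^2(\mathcal O_3)}\lesssim\varepsilon e^{-ct}+\varepsilon\int_0^te^{-c(t-s)}\ell(s)\,ds\lesssim\varepsilon\ell(t).$$

Lemma 2.2 now gives $\|\partial^{\le2}z\|_{L^2(\mathcal O_2)}\lesssim\varepsilon\ell(t)$. By Sobolev embedding, this proves the theorem on $\mathcal O_2$.

For $r\ge2$ we have $z=\chi z$, and $\chi z$ solves a wave equation on all of $\mathbb R^3$. The contribution of its data is covered by Lemma 6.1. Its source $H=\chi\Box z+[\Box,\chi]z$ is supported in $r\le2$ and satisfies

$$\|H(s)\|_2+\|\partial_sH(s)\|_2\lesssim\varepsilon\ell(s).$$

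The retarded potential of $H$ vanishes if $r>t+2$. Otherwise it involves only times in the interval $J$ of length $4$ with left endpoint $(t-r-2)_+$. Since $\sup_J|H|\lesssim\int_J(|H|+|\partial_sH|)\,ds$, the Cauchy–Schwarz inequality bounds the potential by

$$\int_{|y|\le2}\frac{\sup_{s\in J}|H(s,y)|}{|x-y|}\,dy\lesssim\frac1{1+r}\int_J\big(\|H\|_2+\|\partial_sH\|_2\big)\,ds\lesssim\frac{\varepsilon\,\ell(|t-r|)}{1+r}.$$

By (2.1), this is $O(\varepsilon\Phi)$. $\square$

## 7. Global existence.

We now prove Theorem 1.1. Multiply $\gamma$ by a cutoff which equals $1$ near $(u,du)=0$, so that $\sum_{j,k}|\gamma^{I,jk}|\le1/10$ everywhere. This preserves the hypotheses on $F$, and makes all propagation speeds less than $2$. The solutions constructed below satisfy $|u|+|du|\lesssim\varepsilon_0$ by (2.6), so they solve the original equation.

*The initial norm.* We claim that (1.2) implies (5.1) with $\varepsilon\lesssim\varepsilon_0$. Solve the equation for $\partial_t^2u$, and induct on the number of time derivatives. For $|\alpha|\le7$, the function $\partial^\alpha\partial_t^2u$ is a sum of terms

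$$a(u,du)\,\partial^{\beta_1}u\cdots\partial^{\beta_n}u,\qquad n\ge1,$$

with $a$ smooth. Each factor has fewer time derivatives than $\partial^\alpha\partial_t^2u$ and has order at most $9$. All but one have order at most $5$, and so are bounded at $t=0$ by the induction hypothesis and Sobolev embedding. Placing the weight on the remaining factor proves the claim.

*Data of bounded support.* Proposition 8.1 below provides a maximal smooth solution. Since $\|\partial^{\le9}u\|_2\lesssim M+E$, Theorem 5.1 shows that it is global. Theorem 6.2 gives (1.3). None of the constants depend on the support.

*Uniqueness.* Let $u$ be a smooth solution with $(u,du)$ small, and let $P$ be its operator from Section 4. Let $\tilde u$ be any other smooth solution with the same data in $r\le a$. On the compact set $\{r+2t\le a\}$, subtracting the equations gives

$$|P(\tilde u-u)|\le C_{u,\tilde u,a}\,|\partial^{\le1}(\tilde u-u)|.$$

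The energy inequality on this truncated cone shows that $\tilde u=u$ there. In particular, the uniqueness assertion of the theorem holds.

*General data.* Multiply $(f,g)$ by $1-\chi(r/n)$, $n\ge1$. This preserves the compatibility conditions, and increases the norm in (1.2) by at most a fixed factor. For small $\varepsilon_0$ we obtain global solutions $u_n$ which obey (1.3) uniformly. By the preceding paragraph, $u_m=u_n$ on $\{r+2t\le n\}$ when $m\ge n$. They therefore define a smooth global solution with data $(f,g)$, and it satisfies (1.3). $\square$

## 8. Local existence.

This section records the standard short-time theory, which uses neither the null condition nor the shape of $\mathcal K$. We rely on the following linear theorem of Ikawa [5].

*Suppose that $h^{jk}$, the source and the data are smooth and vanish for large $r$, and that $\sum|h^{jk}|\le1/10$. If the compatibility conditions hold to infinite order, then the Dirichlet problem for $\Box-\sum h^{jk}\partial_j\partial_k$ on $[0,T]\times\mathcal O$ has a unique smooth solution.*

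**Proposition 8.1.** *Assume that $\sum_{j,k}|\gamma^{I,jk}|\le1/10$. Let $f,g$ be smooth, supported in $r\le a$, and compatible to infinite order. Then (1.1) has a smooth solution on a maximal interval $[0,T^*)$, supported in $r\le a+2t$. If $T^*<\infty$, then $\|\partial^{\le9}u(t)\|_2$ is unbounded.*

**Proof.** By Borel's lemma, choose a smooth $u_0$ supported in $r\le a$ with $\partial_t^ju_0(0)=f_j$ for all $j$. Given $v=u_n$, let $w=u_{n+1}$ solve

$$Pw:=\Box w-\gamma(v,dv)\,\partial^2w=G(v,dv),\qquad0\le t\le1,$$

with Dirichlet conditions and data $(f,g)$. By induction, all the $u_n$ have the same Taylor series at $t=0$, so each linear problem satisfies its compatibility conditions. All are supported in $r\le a+2t$.

Write $\mathcal N_k(w)=\|\partial^{\le k}w\|_2$. We claim that for $k\ge9$,

$$\mathcal N_k(w)(t)\le C_k\Big(1+\int_0^t\big(\mathcal N_k(v)+\mathcal N_k(w)\big)\,ds\Big).\tag{8.1}$$

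Here $C_k$ depends only on $k$, the data, a bound for $t$, and a bound for $\mathcal N_{k-1}(v)+\mathcal N_{k-1}(w)$ on $[0,t]$.

For $|\alpha|\le k-1$, expand $P\partial^\alpha w$ by the Leibniz and chain rules. Every factor has order at most $|\alpha|+1$. In each product, all but one have order at most $k/2+1\le k-3$, and so are bounded. Thus

$$\|P\partial^\alpha w\|_2\le C_k\big(\mathcal N_{|\alpha|+1}(v)+\mathcal N_{|\alpha|+1}(w)\big).$$

The energy inequality now bounds $\|\partial_t^{k-1}w'\|_2$ by the right side of (8.1).

For the other derivatives of order $k$, let $P_0$ be the purely spatial part of $P$. Freezing coefficients in the elliptic estimate gives, for $z|_{\partial\mathcal K}=0$,

$$\|z\|_{H^{m+2}}\le C\Big(\sum_{|\beta|\le m}\|P_0\partial_x^\beta z\|_2+\|z\|_{H^{m+1}}\Big),$$

with $C$ depending on $m$ and the $C^1$ norm of the coefficients. Apply this to $z=\partial_t^{k-2-m}w$ for $m=0,\dots,k-2$ in turn. The norms $\|P\partial_x^\beta z\|_2$ and $\|z\|_{H^{m+1}}$ are at most $C_k$. The terms in $(P-P_0)\partial_x^\beta z$ have more time derivatives, and have already been estimated. This proves (8.1).

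Let $b_8=1+\sup_{[0,1]}\mathcal N_8(u_0)$, take $C_9$ corresponding to the bound $2b_8$, and let $b_9=2C_9+\sup_{[0,1]}\mathcal N_9(u_0)$. We also have

$$\mathcal N_8(w)(t)\le\mathcal N_8(w)(0)+C\int_0^t\mathcal N_9(w)\,ds.$$

Together with (8.1) and continuity, this shows that the bounds $\mathcal N_8\le b_8$ and $\mathcal N_9\le b_9$ pass from $u_n$ to $u_{n+1}$ on a fixed short interval. Induction on $k$, with Gronwall's inequality applied to $\max_{m\le n}\mathcal N_k(u_m)$, then bounds every $\mathcal N_k(u_n)$ on that interval uniformly in $n$.

The energy inequality for differences gives

$$\mathcal N_1(u_{n+1}-u_n)(t)\le C\int_0^t\mathcal N_1(u_n-u_{n-1})\,ds.$$

So the $u_n$ converge, with all their derivatives, to a smooth solution.

Finally, suppose that $T^*<\infty$ and that $\mathcal N_9(u)$ is bounded. Then (8.1) with $v=w=u$ bounds every $\mathcal N_k(u)$. Hence $u$ extends smoothly to $t=T^*$, where its Cauchy data are compatible, and the solution can be continued. This contradicts maximality. $\square$
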